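\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Ph}{\widehat{\Psi}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{Rigidity at infinity for mappings with constant dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_\mu(z)=(z+\mu\zbar)^d$, where $d\geq 2$ and $|\mu|<1$. We prove that, outside the holomorphic case, every locally quasiconformal conjugacy between two such mappings near infinity is a rotation. This classifies the mappings of the plane with constant complex dilatation and finite degree $d\geq2$ up to quasiconformal conjugacy near infinity. In degree two it proves a conjecture of Fletcher and Fryer. The classification is unchanged if the conjugacy is only assumed to be locally of bounded variation, but it fails for conjugacies in $W^{\gamma,1}_{\loc}$ whenever $\gamma<1$.
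\end{abstract}

\maketitle

\section{Introduction}

By B\"ottcher's theorem, the dynamics of a polynomial near infinity is determined by its degree. The model $z^d$ is also very flexible: it commutes with an infinite-dimensional family of quasiconformal maps, and these are a basic tool for deforming polynomials. See \cite{Milnor,MS} for this theory.

It is natural to ask what happens for quasiregular mappings. If the distortion of the iterates is bounded, then in the plane one is led back to holomorphic dynamics \cite{Hinkkanen}. The simplest new examples are the mappings $h(z)^2+c$, where $h$ is an affine stretch, whose iteration was first considered by Fletcher and Goodman \cite{FG}. Fletcher and Fryer \cite{FF12} conjugated $h^2+c$ quasiconformally to $h^2$ near infinity. Fletcher studied the mappings $h^d$ through unicritical Blaschke products \cite{F15}, and has recently used the B\"ottcher coordinate to investigate the parameter plane \cite{F26}.

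The question of when two of the models $h^2$ are quasiconformally conjugate near infinity was taken up in \cite{FF}. Theorem 2.10 of that paper gives as obstructions the number of fixed rays and, for each fixed ray, a trace which measures the growth of the distortion along it. Corollary 2.11 there separates different stretches in a common direction. Fletcher and Fryer conjectured that different stretches never give conjugate mappings, and we know of no later progress on this. Their invariants do not suffice: when there is one fixed ray, they provide one real number for a family with two real parameters.

In this article we prove the conjecture in every degree, find all the conjugacies, and determine how much regularity the classification needs. In place of the growth of distortion, we use the equipotentials. These curves are not rectifiable, and a conjugacy of bounded variation has to match their oscillations so precisely that it is analytic on the Julia set of the Blaschke product.

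Several ideas are adapted from elsewhere. That a conjugacy near a superattracting point respects equipotentials is familiar from \cite{MS}. The slopes attached to backward orbits in \S4 are nonlinear versions of those used for Weierstrass-type functions by Ledrappier \cite{Ledrappier} and Ren and Shen \cite{RS}; see \cite{dLS} for a related regularity dichotomy over expanding circle maps. The passage from an analytic conjugacy to a M\"obius map is an instance of the rigidity found in \cite{SS,BE}. We give direct proofs, which do not require the circle maps to be expanding.

\section{Statement of results}

For $d\geq2$ and $\mu\in\D$, set
\[ H_\mu(z)=(z+\mu\zbar)^d,\qquad b_\mu(y)=\left(\frac{y+\mu}{1+\overline{\mu}y}\right)^d. \]
The mapping $H_\mu$ has complex dilatation $\mu$. It sends rays to rays, and it acts on $y=z/\zbar$ by the Blaschke product $b_\mu$, as observed in \cite{FF,F15}. The Julia set $J(b_\mu)$ is the unit circle or a Cantor subset of it. If $\zeta^{d-1}=1$, then $z\mapsto\zeta z$ conjugates $H_\mu$ to $H_{\zeta^2\mu}$.

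\begin{definition}
A \emph{conjugacy near infinity} from $f_1$ to $f_2$ is a sense-preserving homeomorphism $\Psi$ between neighbourhoods of $\infty$, fixing $\infty$, such that $\Psi\circ f_1=f_2\circ\Psi$ for large $|z|$. We call $\Psi$ \emph{locally quasiconformal}, or of class $BV_{\loc}$, if it is so on some set $\{R<|z|<\infty\}$. No uniformity is required as $|z|\to\infty$.
\end{definition}

Our main result shows that the rotations above are the only regular conjugacies.

\begin{theorem}\label{main}
Let $d\geq2$, let $\mu_1,\mu_2\in\D$ be not both zero, and let $\Psi$ be a conjugacy near infinity from $H_{\mu_1}$ to $H_{\mu_2}$.
\begin{enumerate}
\item If $\Psi$ is of class $BV_{\loc}$, then there is $\zeta$ with $\zeta^{d-1}=1$ and $\mu_2=\zeta^2\mu_1$ such that $\Psi(z)=\zeta z$ for all large $z$ with $z/\zbar\in J(b_{\mu_1})$.
\item If $\Psi$ is locally quasiconformal, then moreover $\Psi(z)=\zeta z$ for all large $z$.
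\end{enumerate}
\end{theorem}

By Stoilow factorization, a quasiregular mapping of $\C$ with constant complex dilatation and finite degree $d\geq 2$ is a polynomial in $z+\mu\zbar$ for some $\mu \in\D$. Conjugating by a complex linear map, which may rotate $\mu$, makes the polynomial monic. The next theorem therefore covers all such mappings.

\begin{theorem}\label{class}
For $j=1,2$, let $f_j(z)=P_j(z+\mu_j\zbar)$, where $\mu_j\in\D$ and $P_j$ is a monic polynomial of degree $d_j\geq2$. The following are equivalent:
\begin{enumerate}
\item there is a conjugacy near infinity from $f_1$ to $f_2$ of class $BV_{\loc}$;
\item there is a quasiconformal conjugacy near infinity from $f_1$ to $f_2$;
\item $d_1=d_2$, and $\mu_2=\zeta^2\mu_1$ for some $\zeta$ with $\zeta^{d_1-1}=1$.
\end{enumerate}
If these hold and $\mu_1\neq0$, then each such $\zeta$ gives exactly one germ of a locally quasiconformal conjugacy with $\Psi(z)/z\to\zeta$ as $z\to\infty$. There are no other such germs, and each is a $C^1$ diffeomorphism of a punctured neighbourhood of infinity.
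\end{theorem}

For $K>1$ and $\theta\in(-\pi/2,\pi/2]$, let $h_{K,\theta}(z)=\frac{K+1}{2}z+e^{2i\theta}\frac{K-1}{2}\zbar$. The following contains the conjecture of \cite{FF}.

\begin{corollary}\label{conj}
The mappings $h_{K_1,\theta_1}^2+c_1$ and $h_{K_2,\theta_2}^2+c_2$ are quasiconformally conjugate near infinity if and only if $(K_1,\theta_1)=(K_2,\theta_2)$, and the conjugacy is then unique as a germ. In particular, the B\"ottcher coordinate of \cite{FF12} is the only quasiconformal conjugacy from $h_{K,\theta}^2+c$ to $h_{K,\theta}^2$ near infinity.
\end{corollary}

Part (i) of Theorem \ref{main} applies to conjugacies in $W^{1,1}_{\loc}$. One cannot ask for less than one derivative.

\begin{proposition}\label{sharp}
If $|\mu_1|,|\mu_2|<(d-1)/(d+1)$, then there is a conjugacy near infinity from $H_{\mu_1}$ to $H_{\mu_2}$ which, together with its inverse, lies in $W^{\gamma,1}_{\loc}$ for every $\gamma\in(0,1)$.
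\end{proposition}

Conjugacies near infinity do not see the constant $c$, but global ones do. Recall that all polynomials $z^2+c$ with $c$ outside the Mandelbrot set are quasiconformally conjugate on $\C$. Combining Corollary \ref{conj} with \cite{F26} gives the opposite behaviour for $K>1$.

\begin{corollary}\label{global}
For each $K>1$ and $\theta$ there is $R$ such that, if $|c|>R$, then $h_{K,\theta}^2+c$ is not quasiconformally conjugate on $\C$ to any other mapping $h_{K',\theta'}^2+c'$.
\end{corollary}

We do not know whether the restriction on $|c|$ can be removed here.

In \S3 we fix coordinates, and in \S4 we study backward orbits of rays. The two parts of Theorem \ref{main} are proved in \S5 and \S6, and the other results are deduced in \S7. The B\"ottcher coordinate used there is constructed in \S8.

\section{Preliminaries}

\subsection{Regularity classes}

For continuous maps, the class $BV_{\loc}$ is preserved by composition on either side with $C^1$ diffeomorphisms, and it contains the locally quasiconformal maps. We use two standard facts, see \cite[\S3.11]{AFP} and \cite[\S3.6]{AIM}.
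\begin{itemize}
\item[(B)] Let $T(t,x)$ be continuous and in $BV_{\loc}$. On any closed rectangle in its domain, the variation of $T(t,\cdot)$ is an integrable function of $t$. The same holds with $t$ and $x$ interchanged.
\item[(Q)] If $\Phi$ is $K$-quasiconformal on the disk $D(q,2\rho)$ and $|p-q|\leq|q'-q|<\rho$, then $|\Phi(p)-\Phi(q)|\leq C(K)|\Phi(q')-\Phi(q)|$.
\end{itemize}
All intervals in this paper have positive length.

\subsection{Logarithmic coordinates}

Fix $d$ and $\mu$, and write $r=|\mu|$ and $b=b_\mu$. In the coordinates $z=e^{t+ix}$, the mapping $H_\mu$ lifts to
\[ \Hh(t,x)=(dt+g(x),B(x)),\qquad g(x)+iB(x)=idx+d\log(1+\mu e^{-2ix}), \]
with the principal logarithm. The functions $g(x)$ and $B(x)-dx$ are real analytic and $\pi$-periodic with mean zero, and $e^{2iB(x)}=b(e^{2ix})$. Since $e^{2iB(x)/d}=(y+\mu)/(1+\overline\mu y)$ for $y=e^{2ix}$, differentiation gives
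\begin{equation}\label{deriv}
B'(B^{-1}(x))=d\,\frac{|1-\overline{\mu}e^{2ix/d}|^2}{1-r^2}.
\end{equation}
Thus $B$ is an increasing diffeomorphism of $\R$, and $\Hh$ is a diffeomorphism of $\R^2$.

By the Denjoy--Wolff theorem, $b^n$ converges locally uniformly on $\D$ to a point $a\in\overline{\D}$. We set
\[ Z=\{x\in\R: e^{2ix}=a\}. \]
This set is either empty or a single class modulo $\pi$.

\subsection{Potential and angle}

Define
\[ u=\sum_{n\geq0}d^{-n-1}g\circ B^n,\qquad G(t,x)=t+u(x),\qquad \Theta=\lim_{n\to\infty}d^{-n}B^n. \]
The convergence is uniform. The functions $u(x)$ and $\Theta(x)-x$ are continuous and $\pi$-periodic, $\Theta$ is non-decreasing, and
\begin{equation}\label{fe}
u\circ B=du-g,\qquad G\circ\Hh=dG,\qquad \Theta\circ B=d\Theta.
\end{equation}
For $d=2$, the function $G$ corresponds to the Green's function of Broderius and Fletcher, see \cite[\S2.3]{F26}. Writing $\Theta$ as a telescoping series, we find
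\begin{equation}\label{hardy}
u(x)-i(\Theta(x)-x)=\sum_{n\geq0}d^{-n}\log\bigl(1+\overline{\mu}\,b^n(e^{2ix})\bigr).
\end{equation}
Each term is holomorphic in $e^{2ix}\in\overline\D$, so the left side has no negative Fourier coefficients.

The function $\Theta$ may be constant on some intervals. We therefore put
\[ \iota(\alpha)=\min\Theta^{-1}(\alpha),\qquad \ut=u\circ\iota. \]
Then $\iota$ is strictly increasing and left continuous, with $\iota(d\alpha)=B(\iota(\alpha))$ and $\iota(\alpha+\pi)=\iota(\alpha)+\pi$. The set $e^{2i\iota(\R)}$ is infinite and backward invariant under $b$, so its closure contains $J(b)$.

When two parameters $\mu_1,\mu_2$ are in play, we attach an index to each of these objects.

\section{Backward orbits of rays}

The steps in this section are as follows.
\begin{itemize}
\item Show that a typical backward orbit of $B$ contracts faster than $d^{-n}$.
\item Attach an analytic function $W_\omega$ to each such orbit, and show that it depends on the orbit.
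\item Show that bounded variation forces an identity between these functions.
\end{itemize}

\subsection{Contraction}

Let $\Z_d$ be the group of $d$-adic integers $\omega=\sum_{k\geq1}j_kd^{k-1}$, where $0\leq j_k<d$. Under its Haar probability measure the digits $j_k$ are independent and uniformly distributed, and the map $\omega\mapsto\omega+1$ is ergodic. Put $\omega_n=\sum_{k\leq n}j_kd^{k-1}$ and
\[ \beta_j(x)=B^{-1}(x+\pi j),\qquad \beta^n_\omega(x)=\beta_{j_n}\circ\cdots\circ\beta_{j_1}(x)=B^{-n}(x+\pi\omega_n). \]
Replacing $\omega_n$ by a congruent integer modulo $d^n$ changes $\beta_\omega^n$ by a constant in $\pi\Z$. The points $\beta_0(x),\ldots,\beta_{d-1}(x)$ are distinct modulo $\pi$.

\begin{lemma}\label{contract}
Let $\mu\neq0$ and $x\in\R$.
\begin{enumerate}
\item For almost every $\omega$ we have $\sum_n d^n(\beta^n_\omega)'(x)<\infty$.
\item Let $\lambda=\min B'$ and $\Lambda=d(1+r^2)/(1-r^2)$. Then $\Lambda>d$, $\lambda\Lambda>d$, and $\beta_j'(x)\leq1/\Lambda$ for some $j$.
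\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $w_j=e^{2i(x+\pi j)/d}$ are the $d$th roots of $e^{2ix}$. By \eqref{deriv},
\[ \delta(x):=-\frac1d\sum_{j=0}^{d-1}\log\bigl(d\beta_j'(x)\bigr)=\frac1d\log\frac{|1-\overline{\mu}^de^{2ix}|^2}{(1-r^2)^d}. \]
Since $|1-\overline{\mu}^de^{2ix}|\geq1-r^d\geq1-r^2$, the function $\delta$ is non-negative, and it vanishes on at most one class modulo $\pi$. Hence the random variable $Y=\log(d^2(\beta^2_\omega)'(x))$ has mean
\[ -\delta(x)-\frac1d\sum_j\delta(\beta_j(x))<0. \]
By periodicity, $Y$ is bounded and its mean is bounded away from zero, uniformly in $x$. So there are $\varepsilon,\varrho\in(0,1)$ such that $e^{\varepsilon Y}$ has mean at most $\varrho$ for every $x$. By the chain rule and independence, $(d^n(\beta^n_\omega)'(x))^\varepsilon$ has mean $O(\varrho^{n/2})$. The sum of these quantities is thus almost surely finite, which gives (i).

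One of the equally spaced points $\overline\mu w_j$ has non-positive real part. For this $j$, \eqref{deriv} gives $\beta_j'(x)\leq1/\Lambda$. Finally $\lambda=d(1-r)/(1+r)$, so
\[ \lambda\Lambda=d^2\frac{1+r^2}{(1+r)^2}>\frac{d^2}{2}\geq d. \qedhere\]
\end{proof}

\subsection{Slopes}

Iterating the first equation in \eqref{fe} gives
\begin{equation}\label{pull}
d^n\,u\circ\beta^n_\omega=u+U_{\omega,n},\qquad\text{where}\quad U_{\omega,n}=\sum_{k=1}^nd^{k-1}g\circ\beta^k_\omega.
\end{equation}

\begin{lemma}\label{koebe}
Let $I\subset\R\setminus Z$ be a compact interval. There is $C$ such that $(\beta^n_\omega)'(x)\leq C(\beta^n_\omega)'(x')$ for all $x,x'\in I$ and all $\omega,n$. If $\sum_nd^n(\beta^n_\omega)'$ converges at a point of $I$, then $U'_{\omega,n}$ converges uniformly on $I$ to a real analytic function $W_\omega$.
\end{lemma}

\begin{proof}
The critical values of the iterates of $b$ lie in the forward orbits of $0$ and $\infty$. These orbits can accumulate on the unit circle only at $a$. So each point of $I$ is the centre of a disk $D$, of radius less than $\pi/2$, for which $e^{2iD}$ misses both orbits. On $e^{2iD}$ every inverse branch of $b^n$ is univalent and omits $0$ and $\infty$. Hence every $\beta^n_\omega$ extends univalently to $D$.

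The first claim now follows from Koebe's distortion theorem. If the series converges, then by the same theorem $\sum_n d^n|(\beta^n_\omega)'|$ converges uniformly on the disk $D'$ of half the radius. For large $n$, the set $\beta^n_\omega(D')$ lies in a fixed strip about $\R$ on which $g'$ is holomorphic and bounded. The second claim follows.
\end{proof}

Thus, for almost every $\omega$, the function $W_\omega$ is defined and real analytic on all of $\R\setminus Z$. When $\mu=0$ we have $g=u=0$, and we put $W_\omega=0$. Directly from the definition,
\begin{equation}\label{Wrel}
W_\omega(x+\pi)=W_{\omega+1}(x),\qquad W_{j+d\omega}=(g'\circ\beta_j+d\,W_\omega\circ\beta_j)\,\beta_j',
\end{equation}
where $0\leq j<d$.

\begin{lemma}\label{nondeg}
Let $\mu\neq0$ and let $I\subset\R\setminus Z$ be a compact interval. There are only finitely many $x\in I$ for which $\omega\mapsto W_\omega(x)$ is almost everywhere constant. Consequently, for a set of $\omega$ of positive measure, $W_{\omega+1}-W_\omega$ does not vanish identically on $I$.
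\end{lemma}

\begin{proof}
The second claim follows from the first by ergodicity. Suppose that the first fails. By the identity theorem there is one analytic function $W$ on the component of $\R\setminus Z$ containing $I$ such that $W_\omega=W$ for almost every $\omega$. By \eqref{Wrel} the same holds on all of $\R\setminus Z$, with $W$ being $\pi$-periodic, and
\[ W=(g'\circ\beta_j+d\,W\circ\beta_j)\,\beta_j' \]
for each $j$. If $x\in Z$, then $\beta_j(x)\notin Z$ for some $j$, and this formula extends $W$ analytically across $x$. So $W$ is analytic on $\R$, and $(W\circ B)B'=g'+dW$.

Let $U$ be a primitive of $W$, and let $c$ be the mean of $W$. The function $\Phi=u+U-c\Theta$ is continuous and periodic, and $\Phi\circ B-d\Phi$ is constant by \eqref{fe}. The oscillation of $\Phi$ therefore equals $d$ times itself, so $\Phi$ is constant. Hence
\[ u(x)-i(\Theta(x)-x)=(c-i)(\Theta(x)-x)-(U(x)-cx)+\text{constant}. \]
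As $U(x)-cx$ is analytic and periodic, \eqref{hardy} shows that the negative Fourier coefficients of $\Theta(x)-x$ decay exponentially. This function is real, so all its coefficients do, and $\Theta'$ exists and is bounded. Differentiating $\Theta(x)+\pi\omega_n=d^n\Theta(\beta^n_\omega(x))$ gives
\[ \Theta'(x)=d^n(\beta^n_\omega)'(x)\,\Theta'(\beta^n_\omega(x)). \]
By Lemma \ref{contract}, the right side tends to zero for almost every $\omega$. So $\Theta$ is constant, contradicting $\Theta(x+\pi)=\Theta(x)+\pi$.
\end{proof}

\subsection{Bounded variation}

The following lemma is where the regularity of a conjugacy will be turned into an exact equation.

\begin{lemma}\label{key}
Let $\mu_1,\mu_2\in\D$ and $\kappa\in\R$, and suppose that $v=\kappa\ut_1-\ut_2$ is locally of bounded variation. Let $\Sigma$ be a compact interval disjoint from $\Theta_1(Z_1)\cup\Theta_2(Z_2)$. For $j=1,2$, let $Q^j_\omega$ be a primitive of $W^j_{\omega+1}-W^j_\omega$ on $\Theta_j^{-1}(\Sigma)$. Then for almost every $\omega$, the function
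\[ N_\omega=\kappa\,Q^1_\omega\circ\iota_1-Q^2_\omega\circ\iota_2 \]
is constant on $\Sigma$.
\end{lemma}

\begin{proof}
Fix $\alpha,\alpha'\in\Sigma$, and for $m\in\Z$ put
\[ V_n(m)=d^n\left[v\Bigl(\frac{\alpha'+\pi m}{d^n}\Bigr)-v\Bigl(\frac{\alpha+\pi m}{d^n}\Bigr)\right],\qquad \Delta_n(m)=V_n(m+1)-V_n(m). \]
Suppose that $v$ is differentiable at $\xi\in[0,\pi)$, and let $m=\lfloor d^n\xi/\pi\rfloor$. The four points appearing in $\Delta_n(m)$ are within $O(d^{-n})$ of $\xi$, and $\Delta_n$ would vanish if $v$ were affine. So $\Delta_n(\lfloor d^n\xi/\pi\rfloor)\to0$. By Lebesgue's theorem this holds for almost every $\xi$. For $\xi$ uniform in $[0,\pi)$, the integer $\lfloor d^n\xi/\pi\rfloor$ has the same distribution as $\omega_n$. Therefore $\Delta_n(\omega_n)\to0$ in probability.

On the other hand, $\iota_j((\alpha+\pi\omega_n)/d^n)=\beta^n_{j,\omega}(\iota_j(\alpha))$, where $\beta^n_{j,\omega}$ is the branch for $\mu_j$. Apply \eqref{pull} to $\omega$ and to $\omega+1$, and subtract. The terms $u_j$ cancel, and Lemma \ref{koebe} gives
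\[ \Delta_n(\omega_n)\to N_\omega(\alpha')-N_\omega(\alpha) \]
almost surely. Hence $N_\omega(\alpha')=N_\omega(\alpha)$ almost surely. Let $\alpha,\alpha'$ run through a countable dense subset of $\Sigma$ containing its endpoints. The lemma then follows from the left continuity of $N_\omega$.
\end{proof}

\begin{corollary}\label{notBV}
If $\mu\neq0$, then $\ut$ has unbounded variation on every interval.
\end{corollary}

\begin{proof}
We have $\ut(d\alpha)=d\ut(\alpha)-g(\iota(\alpha))$, and $g\circ\iota$ is locally of bounded variation. So bounded variation on one interval spreads to its dilates by $d^n$, and then to every bounded interval by periodicity. In that case we may apply Lemma \ref{key} with $\kappa=0$ and $\mu_1=\mu_2=\mu$. For almost every $\omega$, the analytic function $Q_\omega^2$ is then constant on the infinite set $\iota(\Sigma)$, and hence on $\Theta^{-1}(\Sigma)$. This contradicts Lemma \ref{nondeg}.
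\end{proof}

\section{Conjugacies of bounded variation}

\subsection{Outline}

We prove Theorem \ref{main}(i) in three steps.
\begin{itemize}
\item Any conjugacy acts on the potential and the angle through two functions of one variable, a stretch $\sigma$ and a twist $\tau$.
\item If the conjugacy is of class $BV_{\loc}$, then $\tau=0$ and $\sigma$ is linear.
\item Lemma \ref{key} then yields an analytic conjugacy between the Blaschke products, which must be a rotation.
\end{itemize}

\subsection{Topological conjugacies}

Let $\Psi$ be a conjugacy near infinity from $H_{\mu_1}$ to $H_{\mu_2}$. For large $s_0>0$ it has a lift $\Ph=(T,X)$ on $\{G_1>s_0\}$. This lift commutes with translation by $(0,2\pi)$, and
\[ \Ph\circ\Hh_1=\Hh_2\circ\Ph+(0,2\pi k) \]
for some $k\in\Z$. Let $\varphi=-2\pi k/(d-1)$ and $\zeta=e^{i\varphi}$. Replace $\Psi$, $\Ph$ and $\mu_2$ by $\zeta^{-1}\Psi$, $\Ph-(0,\varphi)$ and $\zeta^{-2}\mu_2$. This makes $k=0$. We keep this normalization throughout \S5 and \S6, so that the aim is to prove Theorem \ref{main} with $\zeta=1$.

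\begin{lemma}\label{top}
There are continuous functions $\sigma,\tau$ on $(s_0,\infty)$ such that, with $s=t+u_1(x)$,
\begin{equation}\label{form}
T(t,x)+u_2(X(t,x))=\sigma(s),\qquad \Theta_2(X(t,x))=\Theta_1(x)+\tau(s).
\end{equation}
We have $\sigma(ds)=d\sigma(s)$ and $\tau(ds)=d\tau(s)$, and $\sigma$ is strictly increasing. For each $s$, the map $X_s(x)=X(s-u_1(x),x)$ is an increasing homeomorphism of $\R$.
\end{lemma}

\begin{proof}
For $m\in\Z$ and $n\geq0$, let $R^j_{m,n}(p)=\Hh_j^{-n}(\Hh_j^n(p)+(0,2\pi m))$. Regard $\Theta_j$ as a function of $(t,x)$. The map $R^j_{m,n}$ preserves $G_j$ and adds $2\pi m/d^n$ to $\Theta_j$. Also $\Ph\circ R^1_{m,n}=R^2_{m,n}\circ\Ph$. So the continuous functions $G_2\circ\Ph$ and $\Theta_2\circ\Ph-\Theta_1$ are invariant under every $R^1_{m,n}$.

Given $p$ with $G_1(p)=s$, choose images of $p$ under these maps along which $\Theta_1$ increases strictly to $0$. They converge to the point of $\{G_1=s\}$ with $x=\iota_1(0)$. Both invariant functions therefore depend only on $s$, which is \eqref{form}. The functional equations follow from \eqref{fe}.

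The map $X_s$ is continuous and injective, and it commutes with translation by $2\pi$. So it is an increasing homeomorphism, and $\Ph$ maps $\{G_1=s\}$ onto $\{G_2=\sigma(s)\}$. Hence $\sigma$ is injective. It tends to infinity with $s$, so it is increasing.
\end{proof}

\subsection{Consequences of bounded variation}

\begin{lemma}\label{linear}
Suppose that $\Psi$ is of class $BV_{\loc}$ and that $\mu_1,\mu_2$ are not both zero. Then both are non-zero, $\tau=0$, and $\sigma(s)=\kappa s$ for some $\kappa>0$. Moreover $\kappa\ut_1-\ut_2$ is locally of bounded variation.
\end{lemma}

\begin{proof}
We may assume that $T\in BV_{\loc}$ on $\{G_1>s_0\}$. Let $t_0=s_0+\max|u_1|$. For $\chi\in C_c^\infty(t_0,\infty)$, put
\[ F_\chi(w)=\int\chi(t)\sigma(t+w)\,dt,\qquad A_\chi(\alpha)=\int\chi(t)T(t,\iota_1(\alpha))\,dt. \]
Then $F_\chi$ is smooth near the range of $u_1$. By (B) and the monotonicity of $\iota_1$, the function $A_\chi$ is locally of bounded variation. Fix a point $\alpha_0$ at which $\iota_1$ is continuous, and let $w_0=\ut_1(\alpha_0)$. We claim that
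\begin{equation}\label{star}
\text{if $\mu_1\neq0$ and $F_\chi\circ\ut_1$ is locally of bounded variation, then $F_\chi'(w_0)=0$.}
\end{equation}
Otherwise $F_\chi$ has a Lipschitz inverse near $w_0$. Then $\ut_1$ has bounded variation near $\alpha_0$, contrary to Corollary \ref{notBV}.

Suppose that $\mu_2=0$. Then $\mu_1\neq0$, and $A_\chi=F_\chi\circ\ut_1$ by \eqref{form}. So \eqref{star} applies to every $\chi$, and $\sigma$ is eventually constant. This is false, and hence $\mu_2\neq0$.

Next, by (B), choose $x$ for which $T(\cdot,x)$ is locally of bounded variation on $(t_0,\infty)$. As $\sigma$ is monotone, \eqref{form} shows that $t\mapsto u_2(X(t,x))$ has the same property. If $\tau$ is not eventually constant, then on some compact $t$-interval the continuous function $X(\cdot,x)$ passes between two values $x_1<x_2$ with $\Theta_2(x_1)<\Theta_2(x_2)$. By the intermediate value theorem, it visits the points of any partition of $[x_1,x_2]$ in monotone order. So $u_2$ has bounded variation on $[x_1,x_2]$, and $\ut_2$ has bounded variation on $(\Theta_2(x_1),\Theta_2(x_2))$. This contradicts Corollary \ref{notBV}. Thus $\tau$ is eventually constant, and $\tau(ds)=d\tau(s)$ gives $\tau=0$.

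Now $\Theta_2\circ X_s=\Theta_1$, so the increasing homeomorphism $X_s$ sends $\iota_1(\alpha)$ to $\iota_2(\alpha)$. By \eqref{form},
\begin{equation}\label{onJ}
\Ph(t,\iota_1(\alpha))=\bigl(\sigma(t+\ut_1(\alpha))-\ut_2(\alpha),\ \iota_2(\alpha)\bigr),
\end{equation}
and so $A_\chi=F_\chi\circ\ut_1-\ut_2\int\chi$. If $\mu_1=0$, then taking $\int\chi=1$ shows that $\ut_2$ is locally of bounded variation, which is impossible. So $\mu_1\neq0$, and \eqref{star} applies whenever $\int\chi=0$. This says that $\sigma''=0$ as a distribution on $(t_0+w_0,\infty)$. Together with $\sigma(ds)=d\sigma(s)$, it gives $\sigma(s)=\kappa s$. Finally, if $\int\chi=1$, then $A_\chi$ differs from $\kappa\ut_1-\ut_2$ by a constant.
\end{proof}

\subsection{Recovering the dilatation}

\begin{lemma}\label{recover}
If $\mu_1,\mu_2\neq0$ and $\kappa\ut_1-\ut_2$ is locally of bounded variation, then $\mu_1=\mu_2$ and $\kappa=1$.
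\end{lemma}

\begin{proof}
Take $\Sigma$ as in Lemma \ref{key}. By Lemma \ref{nondeg} we may choose $\omega$ such that $N_\omega$ is constant and $Q^2_\omega$ is not. For all but countably many interior points $\alpha_0$ of $\Sigma$, both $\iota_1$ and $\iota_2$ are continuous at $\alpha_0$ and $(Q^2_\omega)'(\iota_2(\alpha_0))\neq0$. Fix such a point and invert $Q^2_\omega$ locally. We obtain a real analytic function $\phi_0$ on an interval about $\iota_1(\alpha_0)$, with $\phi_0\circ\iota_1=\iota_2$ on an interval $\Sigma_0$ about $\alpha_0$.

The analytic function $\phi=B_2^n\circ\phi_0\circ B_1^{-n}$ satisfies $\phi\circ\iota_1=\iota_2$ on $d^n\Sigma_0$. Choose $n$ so that this interval is longer than $3\pi$. By the identity theorem, $\phi(x+\pi)=\phi(x)+\pi$ wherever both sides are defined. So $\phi$ extends analytically to $\R$, with $\phi\circ\iota_1=\iota_2$ everywhere. It follows that
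\begin{equation}\label{circ}
\phi\circ B_1=B_2\circ\phi
\end{equation}
on $\iota_1(\R)$, and hence on $\R$. The zero set of $\phi'$ is finite modulo $\pi$, and by \eqref{circ} it is backward invariant under $B_1$. A point has $d^n$ preimages under $B_1^n$ modulo $\pi$, so this set is empty and $\phi'>0$.

Thus $\eta(e^{2ix})=e^{2i\phi(x)}$ is a sense-preserving analytic diffeomorphism of the unit circle, with $\eta\circ b_1=b_2\circ\eta$. It extends holomorphically to an annulus $r_0<|y|\leq1$, on which $|\eta|\leq1$. Let $a_1$ be the Denjoy--Wolff point of $b_1$. Given a small $\varepsilon>0$, choose $n$ such that $b_1^n$ maps $\{|y|\leq r_0\}$ into $D(a_1,\varepsilon)$. For $y\in\overline{\D}\setminus\overline{D(a_1,\varepsilon)}$, all solutions of $b_1^n(y')=y$ lie in the annulus, and we can define
\[ \eta_\varepsilon(y)=d^{-n}\sum_{b_1^n(y')=y}b_2^n(\eta(y')), \]
counting multiplicity. This function is continuous, bounded by $1$, and holomorphic on the connected interior of its domain. On the unit circle each term of the sum equals $\eta(y)$. By the identity theorem, the $\eta_\varepsilon$ fit together to extend $\eta$ to a bounded holomorphic function on $\D\setminus\{a_1\}$, and so on $\D$.

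Since $\eta$ has degree one on the circle, it is an automorphism of $\D$. It conjugates $b_1$ to $b_2$, and each of these has $0$ as its only critical value in $\D$. So $\eta(0)=0$, which means that $\phi(x)=x+c$ for some $c\in\R$. Now \eqref{circ} reads $B_2(x+c)=B_1(x)+c$. As $B_j(x)-dx$ has mean zero, we get $dc=c$, so $c=0$. Hence $b_1=b_2$ and $\mu_1=\mu_2$. Finally $(\kappa-1)\ut_1$ is locally of bounded variation, so $\kappa=1$ by Corollary \ref{notBV}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}

By Lemmas \ref{linear} and \ref{recover}, we have $\mu_1=\mu_2$ and $\sigma(s)=s$. By \eqref{onJ} and continuity, $\Ph$ fixes every point of its domain whose second coordinate lies in the closure of $\iota(\R)$. This includes all points with $e^{2ix}\in J(b)$. Undoing the normalization gives the result. \qed

\section{Quasiconformal conjugacies}

Suppose now that $\Psi$ is locally quasiconformal. By \S5 we may assume that $\mu_1=\mu_2=\mu\neq0$ and
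\[ \Ph(s-u(x),x)=(s-u(X_s(x)),X_s(x)),\qquad \Theta\circ X_s=\Theta. \]
It remains to prove that $X_s$ is the identity on the intervals where $\Theta$ is constant. We will move a hypothetical displacement into very short intervals of this kind, where it is too large for a quasiconformal map.

We have $X_{ds}\circ B=B\circ X_s$, and $X_s$ commutes with translation by $2\pi$. If $d$ is even, then $X_s$ also commutes with translation by $\pi$, because
\[ B(X_s(x+\pi))=X_{ds}(B(x)+d\pi)=B(X_s(x)+\pi). \]
Call $m\in\Z$ \emph{admissible} if $m$ or $d$ is even. Every residue class modulo $d^n$ contains an admissible integer, and for admissible $m$,
\begin{equation}\label{equiv}
X_s(B^{-n}(x+\pi m))=B^{-n}(X_{d^ns}(x)+\pi m).
\end{equation}

\subsection{Two estimates}

Let $\ell(x)$ be the length of the fibre $\Theta^{-1}(\Theta(x))$.

\begin{lemma}\label{disp}
For each $s>s_0$ there is $C$ such that $|u(X_s(x))-u(x)|\leq C\ell(x)$ for all $x$.
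\end{lemma}

\begin{proof}
By periodicity, there is $\rho>0$ such that $\Ph$ is quasiconformal on the $3\rho$-neighbourhood of $\{G=s\}$. If $\ell(x)=0$, then $X_s(x)=x$. Since $u$ is bounded, we may therefore assume $0<\ell(x)<\rho$. Put
\[ p=(s-u(x),x),\qquad q=(s-u(x),\iota(\Theta(x))),\qquad q'=q+(\ell(x),0). \]
Both $q$ and $q'$ are fixed by $\Ph$, and $|p-q|\leq|q'-q|=\ell(x)$. By (Q), $|\Ph(p)-q|\leq C\ell(x)$. The first coordinate of $\Ph(p)-q$ is $u(x)-u(X_s(x))$.
\end{proof}

\begin{lemma}\label{fast}
There are a compact interval $I$ on which $\Theta$ is not constant, elements $\omega,\omega'\in\Z_d$, and constants $c,C>0$ such that for all large $n$,
\[ |\beta^n_\omega(I)|+|\beta^n_{\omega'}(I)|\leq C\Lambda^{-n},\qquad |U'_{\omega,n}-U'_{\omega',n}|\geq c\quad\text{on }I. \]
\end{lemma}

\begin{proof}
By Lemma \ref{nondeg}, there is $x_*\in\iota(\R)\setminus Z$ such that $W_\omega(x_*)$ is not almost everywhere constant. Choose $\omega,\omega'$ which satisfy Lemma \ref{contract}(i) at $x_*$ and have $W_\omega(x_*)\neq W_{\omega'}(x_*)$.

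Keep the first $k$ digits of $\omega$, and choose the later ones successively by Lemma \ref{contract}(ii) along the backward orbit of $x_*$. The new itinerary has derivative $O(\Lambda^{-n})$ at $x_*$. Its slope at $x_*$ differs from $U'_{\omega,k}(x_*)$ by at most
\[ d^k(\beta^k_\omega)'(x_*)\,\max|g'|\sum_{l\geq1}d^{l-1}\Lambda^{-l}, \]
which tends to zero as $k\to\infty$. Modify $\omega'$ in the same way. For large $k$ the two new slopes at $x_*$ are still different. By Lemma \ref{koebe}, both estimates hold on a small interval $I$ centred at $x_*$. As $x_*\in\iota(\R)$, the function $\Theta$ is not constant on $I$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

Suppose that $X_s(x)\neq x$ for some $s>s_0$ and $x\in\R$. Take $I,\omega,\omega'$ from Lemma \ref{fast}, and fix $k$ with $d^k|\Theta(I)|>2\pi$. For each $n$ there is an even integer $m$ such that the point
\[ y_n=B^{-k}(B^{n+k}(x)+\pi m) \]
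has $\Theta(y_n)$ in the interior of $\Theta(I)$. The whole fibre of $\Theta$ through $y_n$ then lies in $I$. By \eqref{equiv}, this fibre contains
\[ y_n':=X_{d^ns}(y_n)=B^{-k}(B^{n+k}(X_s(x))+\pi m). \]
Since $B'\geq\lambda$, we have $|y_n'-y_n|\geq c'\lambda^n$ with $c'>0$ independent of $n$.

Choose an admissible integer $m'\equiv\omega_n$ modulo $d^n$. By \eqref{equiv}, the map $X_s$ sends $B^{-n}(y_n+\pi m')$ to $B^{-n}(y_n'+\pi m')$. These points lie in a fibre of length at most $|\beta^n_\omega(I)|$, and modulo $\pi$ they are $\beta^n_\omega(y_n)$ and $\beta^n_\omega(y_n')$. Lemma \ref{disp} and \eqref{pull} therefore give
\[ \bigl|(u+U_{\omega,n})(y_n')-(u+U_{\omega,n})(y_n)\bigr|\leq C'(d/\Lambda)^n. \]
The same holds for $\omega'$. Subtracting, we obtain for all large $n$
\[ cc'\lambda^n\leq\left|\int_{y_n}^{y_n'}(U'_{\omega,n}-U'_{\omega',n})\right|\leq2C'(d/\Lambda)^n. \]
This is impossible, since $\lambda\Lambda>d$ by Lemma \ref{contract}. So every $X_s$ is the identity, and hence so is $\Ph$. \qed

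\section{Proofs of the remaining results}

We need a $C^1$ B\"ottcher coordinate in every degree. Such coordinates go back to \cite{FF12}, see also \cite{F15}, and their $C^1$ regularity in degree two is in \cite{F26}. A proof of the following version is given in \S8.

\begin{lemma}\label{bott}
Let $f(z)=P(z+\mu\zbar)$, where $\mu\in\D$ and $P$ is monic of degree $d\geq2$. There is a quasiconformal conjugacy $\psi$ near infinity from $f$ to $H_\mu$ which is a $C^1$ diffeomorphism away from $\infty$ and satisfies $\psi(z)/z\to1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{class}]
Let $\psi_j$ be given by Lemma \ref{bott} for $f_j$. If (iii) holds, then $\psi_2^{-1}\circ(\zeta\psi_1)$ is a quasiconformal $C^1$ conjugacy asymptotic to $\zeta z$. This gives (ii), which implies (i).

Suppose that $\Psi$ is as in (i). The local degree at infinity is a topological invariant, so $d_1=d_2$. If $\mu_1=\mu_2=0$, then (iii) holds. Otherwise it follows from Theorem \ref{main}(i) applied to $\psi_2\circ\Psi\circ\psi_1^{-1}$. If $\mu_1\neq0$ and $\Psi$ is locally quasiconformal, then Theorem \ref{main}(ii) gives $\Psi=\psi_2^{-1}\circ(\zeta\psi_1)$ near infinity.
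\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
A real dilation conjugates $h_{K,\theta}^2+c$ to $(z+\mu\zbar)^2+c'$ for some $c'$, where $\mu=e^{2i\theta}(K-1)/(K+1)\neq0$. This number determines $(K,\theta)$. For $d=2$, the only choice in Theorem \ref{class} is $\zeta=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The hypothesis says that $\min B_j'>1$. If $\Theta_j(x)=\Theta_j(x')$, then $B_j^n(x)-B_j^n(x')$ is bounded by \eqref{fe}, so $x=x'$. Thus $\phi=\Theta_2^{-1}\circ\Theta_1$ is an increasing homeomorphism which conjugates $B_1$ to $B_2$ and commutes with translation by $\pi$. Put
\[ \Ph(t,x)=(t+v(x),\phi(x)),\qquad v=u_1-u_2\circ\phi=\sum_{n\geq0}d^{-n-1}(g_1-g_2\circ\phi)\circ B_1^n. \]
By \eqref{fe}, this is the lift of a conjugacy. The $n$th term of the series is $O(d^{-n})$, and its variation over a period is finite and independent of $n$. So for small $\varepsilon>0$,
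\[ \int_0^\pi|v(x+\varepsilon)-v(x)|\,dx\leq C\sum_{n\geq0}\min(\varepsilon,d^{-n})=O\bigl(\varepsilon\log(1/\varepsilon)\bigr). \]
For the monotone function $\phi$, the corresponding integral is $O(\varepsilon)$. Hence $\Ph\in W^{\gamma,1}_{\loc}$ for all $\gamma<1$. The inverse has the same form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
By Corollary \ref{conj}, we need only consider $f_c=h_{K,\theta}^2+c$ with $K,\theta$ fixed. We use two results of Fletcher on the B\"ottcher coordinates $\psi_c$, which conjugate $f_c$ to $f_0$. First, by \cite[Proposition 3.1]{F26}, for a large enough constant $A=A(K,\theta)$ the map $\psi_c$ is defined on
\[ \Omega_c=\{|z|\geq A\sqrt{1+|c|}\} \]
and satisfies $|\psi_c(z)-z|\leq|z|/2$ there. We may also assume that $|f_c(z)|\geq2|z|$ on $\Omega_c$. Second, by \cite[Theorem 1.2]{F26}, the map $c\mapsto\psi_c(c)$ is injective for large $|c|$.

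Let $\Psi$ be a quasiconformal conjugacy on $\C$ from $f_{c_1}$ to $f_{c_2}$. By symmetry we may assume that $|c_1|\geq|c_2|$ and that $|c_1|$ is large. Critical values correspond, so $\Psi(c_1)=c_2$. By Corollary \ref{conj},
\begin{equation}\label{match}
\psi_{c_2}\circ\Psi=\psi_{c_1}
\end{equation}
near infinity. Let $\Gamma=\{\rho c_1:\rho\geq1\}\subset\Omega_{c_1}$. Then \eqref{match} holds on any closed sub-ray of $\Gamma$ which $\Psi$ maps into $\Omega_{c_2}$. Indeed, on this sub-ray the two sides have the same image under $f_0^n$ for large $n$, they agree near infinity, and $f_0^n$ is a covering of $\C\setminus\{0\}$.

If $\Psi(\Gamma)\not\subset\Omega_{c_2}$, apply \eqref{match} at the last point of $\Gamma$ whose image lies on $\partial\Omega_{c_2}$. This gives $|c_1|\leq3A\sqrt{1+|c_1|}$, which is false. So \eqref{match} holds at $c_1$, that is, $\psi_{c_2}(c_2)=\psi_{c_1}(c_1)$, with $c_2\in\Omega_{c_2}$. Then $|c_2|\geq|c_1|/3$ is also large, and $c_1=c_2$.
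\end{proof}

\section{B\"ottcher coordinates}

\begin{proof}[Proof of Lemma \ref{bott}]
For large $t$, the mapping $f$ has a lift $F=\Hh+E$, where $E$ is $2\pi$-periodic in $x$ and $|E|+\|DE\|\leq Ce^{-t}$. The first coordinate of $F^n(t,x)$ is then at least $(3/2)^nt$. The map $\Hh^{-1}$ has bounded first and second derivatives on $\R^2$, and $DF$ is bounded. By the chain rule there is $M$ such that
\[ \|D\Hh^{-n}\|,\ \|D^2\Hh^{-n}\|,\ \|DF^n\|\leq M^n. \]
Let $\psi_n=\Hh^{-n}\circ F^n$. Comparing
\[ \psi_{n+1}=\Hh^{-n-1}\circ(\Hh+E)\circ F^n\quad\text{with}\quad\psi_n=\Hh^{-n-1}\circ\Hh\circ F^n, \]
we obtain
\[ |\psi_{n+1}-\psi_n|+\|D\psi_{n+1}-D\psi_n\|\leq C'M^{2n+1}\exp\bigl(-(3/2)^nt\bigr). \]
So $\psi_n$ converges in $C^1$ to a map $\widehat\psi$ with $\widehat\psi\circ F=\Hh\circ\widehat\psi$, which commutes with translation by $(0,2\pi)$. As $t\to\infty$, both $\widehat\psi-\mathrm{id}$ and its derivative tend to zero uniformly in $x$. Hence $\widehat\psi$ is a bi-Lipschitz $C^1$ diffeomorphism on a half-plane $\{t>t_1\}$, and it descends to the required conjugacy.
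\end{proof}

\end{document}
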